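\documentclass[12pt,a4paper]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amssymb,amscd,amsthm}

\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Op}{Op}
\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\lra{\longrightarrow}
\def\pa{\partial}
\def\ov{\overline}
\def\wt{\widetilde}
\def\si{\sigma}
\def\Si{\Sigma}
\def\Om{\Omega}
\def\e{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf A local proof of the homotopy classification\\
of elliptic operators on stratified manifolds}
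\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Nazaikinskii--Savin--Sternin theorem that
$K$-homology classifies elliptic operators on a compact stratified manifold
up to stable homotopy. The proof covers both parities, as well as operators
elliptic only outside a closed stratum. The classifying map is induced by a
homomorphism of $C^*$-algebras, and so it can be studied in one coordinate
neighborhood at a time. Near a singular point, the relevant algebras have
zero $K$-groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Atiyah~\cite{Ati} proposed to describe the $K$-homology of a compact space
by Fredholm operators that commute with continuous functions up to compact
operators. Kasparov~\cite{Kas} and Brown, Douglas, and Fillmore~\cite{BDF}
developed this proposal into a homology theory. On a closed smooth manifold,
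each $K$-homology class contains an elliptic pseudodifferential operator
($\psi$DO), which is unique up to stable homotopy. Nazaikinskii, Savin, and
Sternin~\cite{NSS} extended this fact to compact stratified manifolds $\cM$.
More generally, they established the isomorphisms
\begin{equation}\label{main}
\Ell_*(\cM,\cM_j)\simeq K_*(\cM\setminus\cM_j),
\end{equation}
where the left-hand side is formed by the stable homotopy classes of $\psi$DO
elliptic outside a closed stratum $\cM_j$, possibly empty. Results of this
kind for two strata had appeared in~\cite{Sav,NSSS,DL1,MR}.

The proof in~\cite{NSS} adds one stratum at a time and has to match the
boundary maps in $K$-theory and $K$-homology. This takes a semiclassical
asymptotic homomorphism, an index formula for families on a cone, a
$K$-homological version of Luke's index theorem, and Poincar\'e duality on
manifolds with corners. Later, Debord and Lescure~\cite{DL2} proved a related
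duality for a tangent groupoid by successive unfoldings of the strata, and
Debord, Lescure, and Rochon~\cite{DLR} treated fibred corner operators by
combining groupoids with a semiclassical calculus.

The present paper proves~\eqref{main} without any of these tools. We localize
to open subsets of $\cM$ instead of filtering the symbol algebra. The steps
are as follows.
\begin{itemize}
\item The map in~\eqref{main} is induced by a $C(\cM)$-linear homomorphism of
$C^*$-algebras, which comes from the inclusion of $\psi$DO in the Paschke
dual of $C(\cM)$ (Sec.~\ref{s:dual}). Hence it commutes with all boundary
maps automatically.
\item By the Mayer--Vietoris principle, it suffices to study this
homomorphism in small coordinate neighborhoods (Sec.~\ref{s:ind}).
\item Near a singular point, the radial variable ranges over a half-open
interval. For this reason, the algebra of $\psi$DO supported there has zero
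$K$-groups, \emph{whatever the base of the cone may be} (Sec.~\ref{s:box}).
\end{itemize}
The only index that enters the proof is that of the Bott element on $\RR^n$.

The separate devices are known. The inclusion in the dual algebra was used
in~\cite{NSSab} to draw consequences from~\eqref{main}; see also~\cite{Zen}.
The local nature of the dual algebra is the subject of~\cite{RS}. The gluing
argument is the usual one in intersection homology, where it goes back to
King and Saralegi; see~\cite[Sec.~5.1]{Fri}. Connes' Thom isomorphism was
applied to algebras of edge type by Debord and Skandalis~\cite{DS}. Our
contribution is the observation that, taken together, they reduce~\eqref{main}
to a vanishing statement. We take for granted the calculus of
$\psi$DO~\cite{Calc}, which is needed to state the theorem, and several
general results of operator theory, which are stated where they are used.

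\section{Stratified manifolds and $\psi$DO}

\subsection{Manifolds, charts, and boxes}

Throughout, $\cM$ is a compact stratified manifold in the sense
of~\cite[Sec.~2]{NSS}, with filtration
$$
\cM=\cM_k\supset\cM_{k-1}\supset\dots\supset\cM_0\supset\cM_{-1}=\varnothing
$$
and smooth open strata $\cM_i^\circ=\cM_i\setminus\cM_{i-1}$. The top stratum
$\cM_k^\circ$ is dense. The blow-ups of $\cM$ and $\cM_i$ are compact
manifolds with corners, denoted by $M$ and $M_i$. The projection $M\to\cM$
gives an inclusion $C(\cM)\subset C(M)$.

Each point of $\cM_i^\circ$, $i<k$, lies in a \emph{chart at $\cM_i^\circ$},
that is, an open set
$$
O\times K_\Om^{\delta},\qquad
K_\Om^\delta=\bigl([0,\delta)\times\Om\bigr)\big/\bigl(\{0\}\times\Om\bigr).
$$
Here $O\subset\RR^d$ is a coordinate domain on the stratum, and $\Om$ is a
compact stratified manifold with blow-up $\wt\Om$. The coordinates on $O$ and
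$[0,\delta)$ are denoted by $x$ and $r$. The chart meets $\cM_i$ in the set
$r=0$, and the other strata in it are products of $O\times(0,\delta)$ with
the strata of $\Om$. We number the strata of $\Om$ accordingly. The preimage
of the chart in $M$ is $O\times[0,\delta)\times\wt\Om$.

A \emph{box} in this chart is a set
$$
U=B\times K_\Om^\e,
$$
where $\e<\delta$ and $B$ is a product of open intervals with closure in $O$.
We write $V=B\times[0,\e)$ and regard functions on $V$ as functions on $U$.
A chart at $\cM_k^\circ$ is an ordinary coordinate domain $O$, and its boxes
are the sets $B$. Two boxes of one chart are disjoint or meet in a box, and
the boxes form a base of neighborhoods of each point of $O$.

\subsection{Operators and symbols}

Let $\Psi$ be the algebra of zero-order $\psi$DO in $L^2(\cM)$, and let
$\Psi(\RR^m,\Om)$ be the algebra of such operators on $\Om$ with parameter
$w\in\RR^m$. They are constructed in~\cite{Calc}, and the definitions are
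reproduced in~\cite[Sec.~2]{NSS}. We list the properties that will be used.
The letter $\cK$ stands for compact operators. A pre-$C^*$-algebra is
\emph{local} if its matrix algebras admit holomorphic functional calculus.

\medskip\noindent
(P1) $\Psi$ is a local $C^*$-algebra. It contains $C^\infty(M)$ and all
operators whose kernels are smooth and compactly supported in
$\cM_k^\circ\times\cM_k^\circ$. Its elements commute with $C(\cM)$
modulo~$\cK$.

\medskip\noindent
(P2) The symbols $\si_0,\dots,\si_k$ are $*$-homomorphisms. The symbol
$\si_l(D)$ is a continuous operator function on the cosphere bundle $S^*M_l$,
and $\si_k(D)$ is scalar.\footnote{At an isolated conical point, one takes
the conormal symbol, as usual.} For $f\in C^\infty(M)$, the symbol $\si_k(f)$
is the pullback of $f$. If also $f\in C(\cM)$, then $\si_l(f)$ is the
pullback of $f|_{\cM_l}$. An operator is compact if and only if all its
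symbols vanish. For $-1\le j<k$, the tuples
$$
\si^j(D)=(\si_{j+1}(D),\dots,\si_k(D)),\qquad D\in\Psi,
$$
form a local $C^*$-algebra in the supremum norm.\footnote{For $j\ge0$ as well
as for $j=-1$, this algebra consists of all tuples obeying the compatibility
conditions of the calculus. Indeed, the missing components can be supplied
one at a time by lifting the boundary values of the given ones to a family of
$\psi$DO on the base of the cone. The property is already needed to define
the map in~\eqref{main}.}

\medskip\noindent
(P3) Each family $P\in\Psi(\RR^m,\Om)$ satisfies the estimates
\begin{equation}\label{est}
\|\pa_w^\alpha P(w)\|\le C_\alpha(1+|w|)^{-|\alpha|}.
\end{equation}
All its symbols vanish if and only if $P\in C_0(\RR^m,\cK)$. The algebra
contains the families $g(w)R$, where $g\in C_c^\infty(\RR^m)$ and $R$ has a
smooth kernel compactly supported in the top stratum of $\Om$.

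\medskip
The last property describes the operators in a box $U$. At the top stratum,
they are the classical $\psi$DO, and $\si_k$ is the principal symbol. Let $U$
be a box at $\cM_i^\circ$, $i<k$. Multiplication by the square root of the
density identifies $L^2(U)$ with $L^2(V,dx\,dr/r)\otimes L^2(\Om)$. Consider
smooth compactly supported maps
\begin{equation}\label{P}
P\colon V\lra\Psi(\RR^{d+1},\Om),\qquad P=P(x,r,\eta,p).
\end{equation}
In particular, all $(x,r)$-derivatives of $P$ satisfy~\eqref{est} with
$w=(\eta,p)$, uniformly on $V$. Put $r=e^{-t}$, and let
$$
\Op(P)=P\Bigl(x,r,-ir\frac{\pa}{\pa x},ir\frac{\pa}{\pa r}\Bigr)
$$
be the operator in $L^2(\RR^{d+1}_{x,t},L^2(\Om))$ with left symbol
$$
\wt P(x,t,\xi,p)=P(x,e^{-t},e^{-t}\xi,p).
$$
(Our identification of the spaces absorbs the shift $i(\dim\Om+1)/2$ that
occurs in~\cite{NSS}.)

\medskip\noindent
(P4) Let $\phi\in C_c^\infty(V)$ be real. Modulo $\cK$, the operators
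$\phi D\phi$, $D\in\Psi$, are exactly the operators $\phi\Op(P)\phi$ with $P$
as in~\eqref{P}. For $l>i$, the symbol $\si_l$ of this operator over
$(x,r)\in V$, written in the covariables $(\eta,p)$, is
$\phi(x,r)^2\si_l(P(x,r,\cdot))$.

\paragraph{Norm closures.}
Let $\cA$, $\cI_j$, and $\Si_j$ be the closures of $\Psi$, $\ker\si^j$, and
$\si^j(\Psi)$, respectively. Then $C(M)\subset\cA$ and $\cI_{-1}=\cK$.

\begin{lemma}\label{closure}
The map $\si^j$ induces an isomorphism $\cA/\cI_j\simeq\Si_j$.
\end{lemma}

\begin{proof}
A $*$-homomorphism of a local $C^*$-algebra is contractive, so we have a
surjection $\cA/\cI_j\to\Si_j$. Let $D\in\Psi$ and $c>\|\si^j(D)\|$. By (P2),
$(c^2-\si^j(D^*D))^{1/2}=\si^j(R)$ for some $R\in\Psi$. Then
$D^*D+R^*R-c^2\in\cI_j$, and so $D$ has norm at most $c$ in $\cA/\cI_j$. Thus
the surjection is isometric.
\end{proof}

\section{$\Ell$-groups and the main theorem}

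\paragraph{The groups.}
Let $-1\le j<k$, and let $E,F$ be vector bundles over $M$. A $\psi$DO
$D\colon L^2(\cM,E)\to L^2(\cM,F)$ is \emph{elliptic outside $\cM_j$} if
$\si^j(D)$ is invertible. The group $\Ell_0(\cM,\cM_j)$ consists of such
operators up to homotopy within this class, isomorphisms of bundles, and
addition of identity operators on bundles. The group $\Ell_1(\cM,\cM_j)$ is
defined in the same way for self-adjoint operators, with addition of the
operators $\pm1$ on bundles. For $j=-1$, we write $\Ell_*(\cM)$.

\paragraph{The classifying map.}
Given $D$, take a $\psi$DO $D'$, self-adjoint if $D$ is, with
$$
\si^j(D')=\si^j(D)\bigl(\si^j(D)^*\si^j(D)\bigr)^{-1/2}.
$$
The operator
$\left(\begin{smallmatrix}0&D'^*\\D'&0\end{smallmatrix}\right)$ in the even
case, and $D'$ itself in the odd case, defines a Fredholm module over
$C_0(\cM\setminus\cM_j)$. Denote its class by $\varphi(D)$. The following
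statement comprises Theorems~4.1 and~4.2 of~\cite{NSS}.

\begin{theorem}\label{thm}
For $-1\le j<k$ and $*=0,1$, the map
$$
\varphi\colon\Ell_*(\cM,\cM_j)\lra K_*(\cM\setminus\cM_j)
$$
is an isomorphism. In particular, $\Ell_*(\cM)\simeq K_*(\cM)$.
\end{theorem}

The proof is given in Secs.~\ref{s:dual}--\ref{s:box}.

\section{$\Ell$-groups and dual algebras}\label{s:dual}

We call a $C^*$-algebra \emph{acyclic} if both its $K$-groups are zero. A
homomorphism is a \emph{$K$-equivalence} if it induces isomorphisms of both
$K$-groups.

\paragraph{Mapping cones.}
For a homomorphism $f\colon A\to A'$, put
$$
\Con(A\to A')=\{(a,b)\in A\oplus C_0([0,1),A'):b(0)=f(a)\}.
$$
This is an extension of $A$ by the suspension $SA'$. In particular, it is
acyclic if $A$ and $A'$ are.

For unital $f$, consider the triples $(E,F,a)$, where $E,F$ are matrix
projections over $A$ and $a$ is an isomorphism from $f(E)$ to $f(F)$ over
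$A'$. The \emph{difference construction} identifies the group of stable
homotopy classes of triples with $K_0(\Con(A\to A'))$; see
\cite[Theorem~4]{Sav} or \cite[Ch.~2]{CMR}. It is natural for commutative
squares, even if their other two arrows are not unital. It takes $(1,1,u)$ to
the image of $[u]\in K_1(A')=K_0(SA')$. We set
$$
\cE_j=\Con(C(M)\to\Si_j).
$$

\begin{lemma}\label{ell}
One has $\Ell_*(\cM,\cM_j)\simeq K_*(\cE_j)$. In the even case, $D$
corresponds to the triple $(E,F,\si^j(D))$. In the odd case, it corresponds
to the image of $[q]\in K_0(\Si_j)=K_1(S\Si_j)$, where $q$ is the positive
spectral projection of $\si^j(D)$.
\end{lemma}

\begin{proof}
1. Operators with the same symbol $\si^j$ are linearly homotopic.
Invertibility is an open condition, and $\si^j(\Psi)$ is dense in $\Si_j$.
Hence any invertible symbol over $\Si_j$ is homotopic to the symbol of an
operator, and any homotopy between symbols of operators can be made polygonal
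and then lifted. This applies to self-adjoint symbols as well. Bundles and
their isomorphisms can be smoothed. Thus the $\Ell$-groups can be defined in
terms of $C(M)$ and $\Si_j$, and the even case is the difference
construction.

2. In the odd case, adding $-1$ on a complementary bundle turns the symbol
into a matrix homotopic to $2q-1$. Addition of $-1_E$ does not change $[q]$,
while addition of $1_E$ adds $[E]$ to it. Projections define the same element
of $K_0(\Si_j)$ exactly when they become homotopic after zeros and units are
added. Therefore, $D\mapsto[q]$ identifies $\Ell_1(\cM,\cM_j)$ with the
cokernel of the first map in the exact sequence
$$
K^0(M)\to K_0(\Si_j)\to K_1(\cE_j)\to K^1(M)\to K_1(\Si_j).
$$
We must show that the last map is injective. Composing it with $\si_k$, we
see that it suffices to prove the injectivity of $K^1(M)\to K^1(S^*M)$
(cf.~\cite{APS}). We can assume $M$ connected. If $M$ has a boundary or is
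odd-dimensional, then $S^*M$ has a section. Otherwise, there is a section
over the complement of an open disk. Restriction to this complement is
injective on $K^1$, since $K^1_c(\RR^{2m})=0$.
\end{proof}

\paragraph{Dual algebras.}
Let $X$ be a compact metrizable space, and let $C(X)$ act faithfully,
unitally, and with infinite multiplicity on a separable Hilbert space. Denote
by $\cD(X)$ the algebra of operators commuting with $C(X)$ modulo $\cK$. For
closed $Y\subset X$, let $\cD(X,Y)$ be the ideal of those $T\in\cD(X)$ for
which $fT\in\cK$ whenever $f|_Y=0$. Thus $\cD(X,X)=\cD(X)$ and
$\cD(X,\varnothing)=\cK$. We need two facts of Paschke duality; see
\cite[Chs.~5, 8, and~9]{HR}.

\medskip\noindent
(D1) $K_{*+1}(\cD(X)/\cD(X,Y))\simeq K_*(X\setminus Y)$. A unitary $u$
corresponds to the even Fredholm module defined by a lift of $u$, and a
projection $q$ to the odd module defined by a lift of $2q-1$.

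\medskip\noindent
(D2) If $Y\ne\varnothing$, then $K_{*+1}(\cD(X,Y))$ is the reduced
$K$-homology of $Y$. In particular, $\cD(X,Y)$ is acyclic if $Y$ is
contractible.

\medskip
Let $\cD=\cD(\cM)$ and $\cD_j=\cD(\cM,\cM_j)$ be these algebras on
$\cH=L^2(\cM)\otimes\ell^2$. Let $\cN\subset\cD$ consist of the operators
that commute with $C(\cM)$ exactly. The Eilenberg swindle
$T\mapsto T\oplus T\oplus\cdots$ shows that $\cN$ is acyclic. Hence the
algebra
$$
\cF_j=\Con(\cN\to\cD/\cD_j)
$$
has the same $K$-groups as its ideal $S(\cD/\cD_j)$, and (D1) gives
\begin{equation}\label{F}
K_*(\cF_j)\simeq K_*(\cM\setminus\cM_j).
\end{equation}

\paragraph{The comparison homomorphism.}
Fix a rank one projection $e$ in $\ell^2$, and put $\iota(T)=T\otimes e$.
Then $\iota(C(M))\subset\cN$, and $\iota(\cA)\subset\cD$ by (P1). Moreover,
$\iota(\cI_j)\subset\cD_j$. Indeed, if $T\in\cI_j$ and $f|_{\cM_j}=0$, then
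all symbols of $fT$ vanish, and $fT$ is compact by Lemma~\ref{closure}. We
obtain the commutative square
$$
\begin{CD}
C(M)@>>>\Si_j\\
@V\iota VV @VV\iota V\\
\cN@>>>\cD/\cD_j
\end{CD}
$$
and hence a homomorphism $\Phi\colon\cE_j\to\cF_j$.

\begin{proposition}\label{phi}
Under the isomorphisms of Lemma~\textup{\ref{ell}} and Eq.~\eqref{F}, the map
$\Phi_*$ becomes $\varphi$ \textup(up to a sign fixed by
conventions\textup).
\end{proposition}

\begin{proof}
Replace $D$ by the homotopic operator $D'$. In the odd case, $\Phi_*$ takes
$[q]$ to $[q\otimes e]$. By (D1), this is the class of the sum of $D'$ and the
degenerate module $-1$.

In the even case, we obtain the triple $(\iota E,\iota F,\iota\si^j(D'))$.
Add to it the trivial triple $(1,1,1)$. Vector bundles are measurably
trivial, so the $C(\cM)$-modules $L^2(\cM,E)\oplus\cH$ and
$L^2(\cM,F)\oplus\cH$ are unitarily isomorphic to $\cH$. These isomorphisms
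are matrices over $\cN$. They transform our triple into $(1,1,u)$, where $u$
is the coset of the operator obtained from $D'\oplus1$. By (D1), we get the
class of $D'\oplus 1$, which is $\varphi(D)$.
\end{proof}

It remains to prove that $\Phi$ is a $K$-equivalence.

\section{Induction}\label{s:ind}

The algebra $C(\cM)$ acts by multipliers on all the algebras introduced
above. For any of them, say $\cB$, and an open set $U\subset\cM$, put
$$
\cB_U=\ov{C_0(U)\,\cB\,C_0(U)}.
$$
If $\phi_m$ is an approximate unit of $C_0(U)$, then $\cB_U$ consists of the
elements $b$ such that $\phi_mb\phi_m\to b$. It follows that passing from
$\cB$ to $\cB_U$ preserves short exact sequences and commutes with mapping
cones. The homomorphism $\Phi$ is $C(\cM)$-linear, and so it restricts to
$$
\Phi_U\colon(\cE_j)_U\lra(\cF_j)_U.
$$
Let us say that $U$ is \emph{good} if $\Phi_U$ is a $K$-equivalence.

\begin{proposition}\label{box}
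Every box is good.
\end{proposition}

We postpone the proof to the next section and first derive the theorem.

\begin{proof}[Proof of Theorem~\textup{\ref{thm}}]
1. Let $\cB$ be $\cE_j$ or $\cF_j$. The action of $C(\cM)$ on $\cB$ is
central. Therefore, the $\cB_U$ are ideals, with
$\cB_U+\cB_{U'}=\cB_{U\cup U'}$ and $\cB_U\cap\cB_{U'}=\cB_{U\cap U'}$. Hence
$$
\cB_{U\cup U'}/\cB_U\simeq\cB_{U'}/\cB_{U\cap U'}.
$$
Applying the five lemma twice, we see that $U\cup U'$ is good if $U$, $U'$,
and $U\cap U'$ are. By the continuity of $K$-theory, a directed union of good
sets is good. The empty set is good. Induction on the number of sets,
followed by passage to the limit, gives the following rule.

\medskip\noindent
$(*)$ \emph{If a family of good sets is closed under pairwise intersections,
then any union of its members is good.}

\medskip
2. We show by descending induction on $i$ that all open subsets of
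$\cM\setminus\cM_i$ are good. For $i=k$, there is nothing to prove. Assume
the claim for some $i\ge0$, and let $W$ be a chart at $\cM_i^\circ$. Apply
$(*)$ to the family formed by the boxes of $W$ and the open subsets of
$\cM\setminus\cM_i$. Every open subset of $W$ is a union of members of this
family and hence is good.

Now apply $(*)$ to the family of all open sets that lie either in
$\cM\setminus\cM_i$ or in some chart at $\cM_i^\circ$. We find that all open
subsets of $\cM\setminus\cM_{i-1}$ are good.

Thus $\cM$ is good, and the theorem follows from Proposition~\ref{phi}.
\end{proof}

\section{Computation in a box}\label{s:box}

In this section, $U$ is a box at $\cM_i^\circ$. We show that the relevant
algebras of $\psi$DO (Subsecs.~1 and~2) and dual algebras (Subsec.~3) are
acyclic, and then compare them in Subsec.~4.

\paragraph{1. Operators whose higher symbols vanish.}
All the analysis in the proof is contained in the following lemma.

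\begin{lemma}\label{ideal}
If $i<k$, then $(\cI_i)_U$ is acyclic.
\end{lemma}

\begin{proof}
1. \emph{A crossed product.} Let $\HH=\RR^d\times(0,\infty)$ and
$\ov\HH=\RR^d\times[0,\infty)$. The group $G=\RR^d\rtimes\RR$, with product
$(b,s)(b',s')=(b+e^{-s}b',s+s')$, acts on $\ov\HH$ on the right by
$$
(x,r)\cdot(b,s)=(x+rb,\,e^{-s}r).
$$
This action preserves $dx\,dr/r$. The multiplication operators and the shifts
$(\tau_{b,s}u)(x,r)=u(x+rb,e^{-s}r)$ define a representation of
$$
\cC=C_0(\ov\HH)\rtimes G
$$
in $L^2(\HH,dx\,dr/r)$. Since $\HH$ is a free orbit, this is the regular
representation induced from a point of $\HH$, and it takes the ideal
$C_0(\HH)\rtimes G$ onto $\cK$. It is faithful, because the orbit is dense
and $G$ is amenable (see~\cite{Wil} for these facts).

The hereditary subalgebra $\cC_V=\ov{C_0(V)\,\cC\,C_0(V)}$ generates the
ideal $C_0(VG)\rtimes G$, where $VG=\HH\cup(B\times\{0\})$. A full hereditary
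subalgebra of a separable $C^*$-algebra is stably isomorphic to
it~\cite{Bro}. Next, $K_*(A\rtimes\RR)\simeq K_{*+1}(A)$ for any action of
$\RR$ on a $C^*$-algebra $A$~\cite{Con}. Using this isomorphism $d+1$ times,
we obtain
$$
K_*(\cC_V)\simeq K_*(C_0(VG)\rtimes G)\simeq K_{*+d+1}(C_0(VG)).
$$
Both $\ov\HH$ and its closed subset
$\ov\HH\setminus VG=\RR^d\setminus B\simeq\pa B\times[0,\infty)$ are products
with $[0,\infty)$, so their $C_0$-algebras are contractible. Hence $C_0(VG)$
and $\cC_V$ are acyclic. It now suffices to prove that
\begin{equation}\label{equal}
(\cI_i)_U=\cC_V\otimes\cK_\Om,\qquad\text{where }\cK_\Om=\cK(L^2(\Om)).
\end{equation}
Note that both sides contain $\cK(L^2(U))$.

2. \emph{The inclusion $\supset$.} Let $P(x,r,\eta,p)$ be a smooth
$\cK_\Om$-valued function compactly supported in $V\times\RR^{d+1}$. Write
$$
P(x,r,\eta,p)=\int\check P(x,r;b,s)\,e^{i(b\eta+sp)}\,db\,ds.
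$$
The function $\check P$ decays rapidly in $(b,s)$ and takes values in
$C_0(\ov\HH,\cK_\Om)$. By Fourier inversion,
\begin{equation}\label{int}
\Op(P)=\int\check P(\,\cdot\,;b,s)\,\tau_{b,s}\,db\,ds\ \in\ \cC\otimes\cK_\Om.
\end{equation}
In particular, take $P=f(x,r)g(\eta,p)R$, where $f\in C_c^\infty(V)$ and
$g,R$ are as in (P3). The functions $\check g$ are dense in $L^1$, and the
operators $R$ are dense in $\cK_\Om$. Hence the operators $\phi\Op(P)\phi$,
with real $\phi\in C_c^\infty(V)$, span a dense subspace of
$\cC_V\otimes\cK_\Om$. By (P3) and (P4), they lie in $(\cI_i)_U$.

3. \emph{The inclusion $\subset$.} The operators $\phi D\phi$ with $D\in\Psi$
and $\si^i(D)=0$ are dense in $(\cI_i)_U$. By (P4), such an operator equals
$\phi\Op(P)\phi=\Op(\phi P)\phi$ modulo $\cK$, and the family $Q=\phi P$ has
zero symbols at each point of $V$. It suffices to show that
$\Op(Q)\in\cC\otimes\cK_\Om$.

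By (P3), $Q$ is compact-valued and tends to zero as $(\eta,p)\to\infty$. The
convergence is uniform in $(x,r)$, since the $(x,r)$-derivatives are bounded
and the support in $V$ is compact. Take $\chi\in C_c^\infty(\RR^{d+1})$ equal
to $1$ near the origin, and put $Q_m=\chi(\eta/m,p/m)\,Q$. Then $Q_m\to Q$
uniformly. The families $Q_m$ and their $(x,r)$-derivatives
satisfy~\eqref{est} uniformly in $m$.

The derivatives $\pa_t$ and $\pa_\xi$ of $\wt Q_m$ correspond to the
operations $-r\pa_r-\eta\pa_\eta$ and $r\pa_\eta$ applied to $Q_m$. Since
$r<\e$ on the support, \eqref{est} shows that each derivative of
$\wt Q-\wt Q_m$ is bounded uniformly in $m$. Landau's inequality
$\|h'\|_\infty^2\le4\|h\|_\infty\|h''\|_\infty$, applied repeatedly, implies
that each derivative tends to zero uniformly.

By the Calder\'on--Vaillancourt theorem~\cite{CV}, the norm of an operator is
at most a constant times the maximum of the supremum norms of finitely many
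derivatives of its left symbol. (The usual proof by the Cotlar--Stein lemma
covers operator-valued symbols.) Hence $\Op(Q_m)\to\Op(Q)$ in norm. Since
$\Op(Q_m)\in\cC\otimes\cK_\Om$ by~\eqref{int}, this proves~\eqref{equal}.
\end{proof}

\paragraph{2. All $\psi$DO in the box.}

\begin{lemma}\label{pdo}
\textup{(a)} If $i\le j<k$, then $\Con(C(M)\to\Si_j)_U$ is acyclic.

\textup{(b)} For every $i$, the algebra $\Con(C(M)\to\cA)_U$ is acyclic.
\end{lemma}

\begin{proof}
(a) Let $\Si'$ be the closure of the algebra of tuples $(\si_l(P))_{l>j}$,
$P\in\Psi(\RR^{d+1},\Om)$. By (P4), the symbols $\si^j(\phi D\phi)$ belong to
$C_0(V,\Si')$. They span a dense subspace, because we can take
$P(x,r,\cdot)$ independent of $(x,r)$ on the support of $\phi$. Thus
$$
(\Si_j)_U\simeq C_0(V,\Si'),\qquad C(M)_U=C_0(V\times\wt\Om).
$$
Both algebras are contractible, since $V=B\times[0,\e)$.

(b) Let $i<k$. The algebra $\cA_U$ is an extension of $(\Si_i)_U$ by
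$(\cI_i)_U$. The former is contractible, as we have just seen, and the latter
is acyclic by Lemma~\ref{ideal}. So $\cA_U$ is acyclic, as is $C(M)_U$.

Let $i=k$. Then $U\simeq\RR^n$ and $\cA_U/\cK_U=C_0(S^*U)$. Since
$\Con(C_0(U)\to C_0(S^*U))\simeq C_0(T^*U)$, we have the exact sequence
$$
0\to S\cK_U\to\Con(C(M)\to\cA)_U\to C_0(T^*U)\to0.
$$
Its boundary map $K^0_c(T^*U)\to\mathbb Z$ is, up to sign, the analytic index
of compactly supported elliptic symbols. The group $K^0_c(T^*U)$ is generated
by the Bott element, which has index one~\cite{AS}. Moreover,
$K^1_c(T^*U)=0=K_1(\cK_U)$. Hence the middle algebra is acyclic.
\end{proof}

\paragraph{3. Dual algebras in the box.}

\begin{lemma}\label{dual}
\textup{(a)} If $i\le j<k$, then $\Con(\cN\to\cD/\cD_j)_U$ is acyclic.

\textup{(b)} For every $i$, the algebra $\Con(\cN\to\cD)_U$ is acyclic.
\end{lemma}

\begin{proof}
The Eilenberg swindle in $\cN$ is $C(\cM)$-linear, so $\cN_U$ is acyclic. Let
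$Z\subset U$ run over the closures of smaller boxes, and let $1_Z$ be the
characteristic function of $Z$. Then $\cD_U$ and $(\cD_j)_U$ are the closures
of the directed unions of the algebras
$$
1_Z\,\cD\,1_Z=\cD(Z,Z),\qquad 1_Z\,\cD_j\,1_Z=\cD(Z,Z\cap\cM_j),
$$
which act on $L^2(Z)\otimes\ell^2$. The set $Z$ is contractible. If $i\le j$,
then $Z\cap\cM_j$ is nonempty and contractible as well: shrink $r$ to zero
and then $x$ to a point. By (D2) and the continuity of $K$-theory, $\cD_U$ is
acyclic, and so is $(\cD_j)_U$ if $i\le j$. Both assertions follow.
\end{proof}

\paragraph{4. Proof of Proposition~\ref{box}.}
If $i\le j$, then the source and the target of $\Phi_U$ are acyclic by
parts~(a) of Lemmas~\ref{pdo} and~\ref{dual}.

If $i>j$, then $U$ does not meet $\cM_j$. Hence
$(\cD_j)_U=\cK(L^2(U)\otimes\ell^2)$, and $(\cI_j)_U=\cK(L^2(U))$ because
$\iota(\cI_j)\subset\cD_j$. Consider the diagram with exact rows
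$$
\begin{CD}
0@>>>S(\cI_j)_U@>>>\Con(C(M)\to\cA)_U@>>>(\cE_j)_U@>>>0\\
@.@VVV@VVV@VV\Phi_UV\\
0@>>>S(\cD_j)_U@>>>\Con(\cN\to\cD)_U@>>>(\cF_j)_U@>>>0.
\end{CD}
$$
The left arrow is induced by the embedding $T\mapsto T\otimes e$ of algebras
of compact operators, so it is a $K$-equivalence. The middle algebras are
acyclic by parts~(b) of the same lemmas. By the five lemma, $\Phi_U$ is a
$K$-equivalence. \qed

\medskip
This completes the proof of Theorem~\ref{thm}.

\section{Application}

\textbf{The Atiyah--Bott obstruction.} Since $\Phi$ is defined at the level of
algebras, it also identifies the obstruction group. We thus recover the
criterion in~\cite[Sec.~8]{NSS} and the computation made in~\cite{NSSab} for
$j=k-1$.

\begin{corollary}
For $0\le j<k$, one has $K_{*+1}(\cI_j/\cK)\simeq K_*(\cM_j)$. An element
$a\in\Ell_*(\cM,\cM_j)$ comes from $\Ell_*(\cM)$ if and only if
$\pa\varphi(a)=0$ in $K_{*-1}(\cM_j)$.
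\end{corollary}

\begin{proof}
The embedding $\iota$ maps the first of the exact sequences
$$
0\to S(\cI_j/\cK)\to\cE_{-1}\to\cE_j\to0,\qquad
0\to S(\cD_j/\cK)\to\cF_{-1}\to\cF_j\to0
$$
into the second. Two of the three maps are $K$-equivalences, and hence so is
the third. The $K$-theory sequence of the second extension is the
$K$-homology sequence of the pair $\cM_j\subset\cM$~\cite[Ch.~5]{HR}.
\end{proof}

\end{document}
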